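\documentclass{svjour3}
\smartqed
\usepackage{amsmath,amssymb}
\newcommand{\B}{{\bf B}}
\newcommand{\x}{{\bf x}}

\begin{document}

\title{Optimal interpolation of the magnetic field at the test masses of
space-borne gravitational wave detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The magnetic diagnostics subsystem of a LISA-like mission has to supply the
magnetic field and its gradient at the test masses, where no magnetometer can
be placed. Neural networks and multipole fits have been used for this purpose,
and their accuracy has been assessed with simulated sources. In this paper we
determine the best accuracy that can be guaranteed. Let the sources be farther
than $R$ from a test mass, and let $N$ tri-axial magnetometers be kept outside
a cylinder of radius $r$ around it. We prove that the smallest worst-case error,
over all layouts and all algorithms, lies between $(r/R)^N$ and
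$\sqrt{N+1}\,(r/R)^N$ times the rms field at distance $R$. The same rate holds
for the gradient components that enter the force. It is reached by placing the
magnetometers on the sensitive axis and using closed-form weights, with no
training. Collinear magnetometers can be exact up to multipole order $N$,
compared with about $\sqrt{3N}$ for a multipole fit, and no other layout can.
Eight of them give an error of order $(r/R)^8$, whereas no algorithm can improve
on order $(r/R)^4$ with the eight-sensor layout proposed for eLISA. We also bound
the effects of changes in the sources, offsets, misplacements and drifts. The
price is an amplification of the reading errors, which we show to be unavoidable
on the axis.
\end{abstract}

\section{Introduction}
\label{sec:1}

LISA, Taiji and TianQin are space missions designed to observe gravitational
waves in the millihertz band. They will use laser interferometry to follow test
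masses in free fall, so every other force on these masses has to be suppressed
or monitored. The required technology was demonstrated by LISA Pathfinder (LPF),
which flew between 2015 and 2017 with two test masses and four tri-axial
magnetometers on board \cite{armano}.

One of the disturbances is magnetic. A test mass of volume $V$, magnetization
${\bf M}$ and susceptibility $\chi$ feels the force
$V[({\bf M}+\chi\B/\mu_0)\cdot\nabla]\B$, where we evaluate the field at its
center. Only the component along the sensitive axis, which we call $x$, is
measured. Since $\nabla\times\B=0$, this component is
\begin{equation}
F_x=V\left({\bf M}+\frac{\chi}{\mu_0}\B\right)\cdot\partial_x\B .
\label{eq:force}
\end{equation}
Magnetometers perturb the test masses and must be kept at a distance. Hence $\B$
and $\partial_x\B$ have to be interpolated.

The classical method is a multipole fit. An expansion of order $L$ has $L(L+2)$
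coefficients, so $N$ magnetometers allow $L(L+2)\le3N$. For LPF this means a
linear approximation, which was shown to be very poor \cite{theory}.
D\'\i az-Aguil\'o, Lobo and Garc\'\i a-Berro \cite{theory,nn} used a neural
network instead, and obtained errors of a few percent for simulated dipoles at
known positions. They also studied numerically how these errors grow with
changes in the dipoles, offsets, misplacements and drifts \cite{nn}. Mateos et
al.\ \cite{mateos} sought a method that needs no prior knowledge of the sources.
They proposed eight small sensors near each test mass, which allow $L=4$, and
found mean errors of 0.1--0.2\% in the field and about 2\% in the gradient. More
recent work has combined the multipole fit with distance weighting \cite{dwme}
and has used ensembles of networks \cite{msbcm}. Multipole fits also serve to
monitor inaccessible volumes in neutron experiments \cite{nouri}.

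Nevertheless, to the best of our knowledge, none of the test-mass schemes comes
with an error bound. Nor is it known how much could be gained with a better
algorithm or a better layout. We answer these questions here. Our starting point
is that Eq.~(\ref{eq:force}) involves only the field along one straight line.

We borrow several tools from the theory of optimal recovery. These are the
argument based on signals that give null data, the Hilbert space construction of
optimal weights for given nodes \cite{golomb,micchelli}, and the use of Blaschke
products for analytic and harmonic functions in a disk
\cite{osipenko91,osipenko92}. Related results exist for holomorphic functions in
a complex ball \cite{osipenkoball}. Collinear magnetometers have also long been
used on booms, to remove the field of a spacecraft \cite{ness}. What we believe
to be new is the solution of the three-dimensional vector problem with a free
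layout: the optimal rate, the estimator that reaches it, and the proof that only
collinear layouts have maximal order. All our results are analytical, and the
numbers we quote are evaluations of closed formulas.

The paper is organized as follows. In Sect.~\ref{sec:2} we construct the
estimator, prove its optimality and compare it with the published layouts.
Sect.~\ref{sec:3} deals with changes in the sources. Offsets are studied in
Sect.~\ref{sec:4}, placement errors in Sect.~\ref{sec:5} and time-dependent
fields in Sect.~\ref{sec:6}. Finally, Sect.~\ref{sec:7} collects our
conclusions and the limitations of the analysis.

\section{The axial interpolation scheme}
\label{sec:2}

\subsection{The field along the sensitive axis}

We place the test mass at $\x_0=(d,0,0)$. For a single test mass we take $d=0$,
while for LPF the origin lies midway between the two. We assume that a sphere of
radius $R$ about the origin contains the test masses and the magnetometers, but
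no sources. Lengths are given in units of $R$ unless otherwise stated.

Inside the sphere $\B$ is a vacuum field, that is, the gradient of a harmonic
function. Thus $\B=\sum_{k\ge0}\B_k$, where $\B_k$ is the gradient of a
homogeneous harmonic polynomial of degree $l=k+1$. The field has multipole order
at most $L$ if $\B_k=0$ for $k\ge L$. Let $\langle\cdots\rangle$ be the average
over the unit sphere. The components of $\B_k$ are spherical harmonics of degree
$k$, so the rms field on the sphere is given by
\begin{equation}
\|\B\|^2=\sum_{k\ge0}\|\B_k\|^2,\qquad \|\B_k\|^2=\langle|\B_k|^2\rangle .
\end{equation}
We call a field \emph{admissible} if $\|\B\|\le B_0$. An \emph{algorithm} is any
function of the readings, linear or not, and its \emph{guaranteed error} is the
supremum of its error over the admissible fields. Readings are taken to be exact
until Sect.~\ref{sec:4}.

\begin{lemma}
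\label{lem:1}
We have $|\B_k(\x)|\le\sqrt{k+1}\,\|\B_k\|\,|\x|^k$. Consequently,
\begin{equation}
\B(x,0,0)=\sum_{k\ge0}{\bf b}_kx^k,\qquad
\sum_{k\ge0}\frac{|{\bf b}_k|^2}{k+1}\le\|\B\|^2 .
\label{eq:bergman}
\end{equation}
\end{lemma}

\begin{proof}
Let $\B_k=\nabla h$, with $h$ of degree $l$. Adding the radial and tangential
contributions gives
\begin{equation}
\langle|\nabla h|^2\rangle=[l^2+l(l+1)]\langle h^2\rangle
=l(2l+1)\langle h^2\rangle .
\label{eq:grad}
\end{equation}
Take real spherical harmonics with $\langle Y_{lm}^2\rangle=1$, and let
$\nabla_S$ be the tangential gradient. By the addition theorem, at any point
${\bf e}$ of the sphere $\sum_mY_{lm}^2=2l+1$ and
$\sum_mY_{lm}\nabla_SY_{lm}=0$. Moreover,
$\sum_m\nabla_SY_{lm}\otimes\nabla_SY_{lm}$ is $l(l+1)(2l+1)/2$ times the
tangential projector. For a unit vector ${\bf v}$ with radial and tangential
parts $v_\parallel$ and $v_\perp$, the Cauchy--Schwarz inequality then yields
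\[
|{\bf v}\cdot\nabla h({\bf e})|^2\le(2l+1)
\left[l^2v_\parallel^2+\tfrac12l(l+1)v_\perp^2\right]\langle h^2\rangle
\le l\,\|\B_k\|^2 .
\]
The first claim follows by homogeneity, and the second with
${\bf b}_k=\B_k(1,0,0)$. \qed
\end{proof}

\subsection{The fiducial estimator}

We place the magnetometers at distinct points $(x_j,0,0)$, $j=1,\ldots,N$, with
$x_j\ne d$. They may lie on one or both sides of the test mass. We define
\begin{equation}
\beta(\zeta)=\prod_{j=1}^N\frac{\zeta-x_j}{1-x_j\zeta}
\label{eq:beta}
\end{equation}
and the weights
\begin{equation}
w_j(d)=\frac{\beta(d)}{(d-x_j)\beta'(x_j)}
=\prod_{i\ne j}\frac{d-x_i}{x_j-x_i}\;\prod_{i=1}^N\frac{1-x_ix_j}{1-x_id}.
\label{eq:weights}
\end{equation}
These are the Lagrange weights times a factor that tends to one as the sources
recede. The estimates of $\B$ and $\partial_x\B$ at the test mass are
\begin{equation}
\hat\B=\sum_jw_j(d)\,\B(x_j,0,0),\qquad
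\hat{\bf G}=\sum_jw_j'(d)\,\B(x_j,0,0).
\label{eq:est}
\end{equation}

\begin{theorem}
\label{th:upper}
For every admissible field,
\begin{align}
|\hat\B-\B(\x_0)|&\le B_0\frac{\sqrt{N+1}}{1-|d|}\,|\beta(d)| ,
\label{eq:up0}\\
|\hat{\bf G}-\partial_x\B(\x_0)|&\le B_0\left[
\frac{\sqrt{N+1}}{1-|d|}\,|\beta'(d)|+
\frac{\sqrt{N+2}}{(1-|d|)^2}\,|\beta(d)|\right].
\label{eq:up1}
\end{align}
\end{theorem}

\begin{proof}
Let $g(\zeta)=\beta(d)\beta(\zeta)/(1-d\zeta)=\sum_kc_k\zeta^k$. The $c_k$ are
real, and $\bar\beta=1/\beta$ on the unit circle. The residue theorem gives
\[
c_k=\frac1{2\pi i}\oint\zeta^k\,\overline{g(\zeta)}\,\frac{d\zeta}{\zeta}
=\frac1{2\pi i}\oint\frac{\beta(d)\,\zeta^k}{\beta(\zeta)(\zeta-d)}\,d\zeta
=d^k-\sum_jw_jx_j^k .
\]
Hence $\B(\x_0)-\hat\B=\sum_kc_k{\bf b}_k$. By Eq.~(\ref{eq:bergman}), its
modulus is at most $B_0\|g\|_*$, where
\[
\|g\|_*^2=\sum_k(k+1)|c_k|^2
=\frac1{2\pi}\int_0^{2\pi}\bar g\,(\zeta g)'\,d\theta,\qquad\zeta=e^{i\theta}.
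\]
Differentiating with respect to $d$ shows likewise that the gradient error is at
most $B_0\|\partial_dg\|_*$.

On the unit circle $\zeta\beta'/\beta=\sum_j(1-x_j^2)/|\zeta-x_j|^2$, a sum of
$N$ positive functions of unit mean. Thus, for $\varphi$ analytic on the closed
disk, we obtain a special case of Carleson's formula \cite{carleson}:
\[
\|\beta\varphi\|_*^2=\|\varphi\|_*^2+\frac1{2\pi}\int_0^{2\pi}|\varphi|^2
\frac{\zeta\beta'}{\beta}\,d\theta\le\|\varphi\|_*^2+N\max|\varphi|^2 .
\]
Put $\varphi_0=1/(1-d\zeta)$ and $\varphi_1=\zeta\varphi_0^2$. Summing the series,
\[
\|\varphi_0\|_*^2=\frac1{(1-d^2)^2}\le\frac1{(1-|d|)^2},\qquad
\|\varphi_1\|_*^2=\frac{2+4d^2}{(1-d^2)^4}\le\frac2{(1-|d|)^4}.
\]
Also, $\max|\varphi_0|=(1-|d|)^{-1}$ and $\max|\varphi_1|=(1-|d|)^{-2}$. Since
$g=\beta(d)\beta\varphi_0$ and
$\partial_dg=\beta'(d)\beta\varphi_0+\beta(d)\beta\varphi_1$, both bounds
follow. \qed
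\end{proof}

If $e_0$ and $e_1$ denote these two bounds, the error in Eq.~(\ref{eq:force}) is
at most $V[\,|{\bf M}|e_1+|\chi|(|\hat\B|e_1+|\hat{\bf G}|e_0+e_0e_1)/\mu_0]$.
The two remaining independent components of the gradient do not enter $F_x$. If
they are wanted, a second row of sensors through the test mass, parallel to the
$y$-axis, provides them in the same way.

\subsection{Varying the number of magnetometers}

We now ask whether another algorithm, or another layout, could do better. For
magnetometers at arbitrary points $(x_j,y_j,z_j)$ we put $\zeta_j=x_j+iy_j$ and
extend Eq.~(\ref{eq:beta}) to
$\beta(\zeta)=\prod_j(\zeta-\zeta_j)/(1-\bar\zeta_j\zeta)$.

\begin{theorem}
\label{th:lower}
For any layout and any algorithm, the guaranteed error of $\B(\x_0)$ is at least
$B_0|\beta(d)|$. That of $\partial_x\B(\x_0)$ is at least
$B_0\max\{|\beta'(d)|,\,|\beta(d)|/(1-d^2)\}$.
\end{theorem}

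\begin{proof}
For $f$ analytic in the unit disk, set
\begin{equation}
B_x-iB_y=f(x+iy),\qquad B_z=0 .
\label{eq:planar}
\end{equation}
The Cauchy--Riemann equations state that this is a vacuum field. It satisfies
$|\B|=|f|$ and $|\partial_x\B|=|f'|$. For $f=\pm B_0\beta$ both fields are
admissible, and all $3N$ channels read zero. The algorithm gives the same answer
for both. For one of them it therefore errs by at least $B_0|\beta(d)|$ in the
field, and for one of them by at least $B_0|\beta'(d)|$ in the gradient. The
choice $f=\pm B_0\beta(\zeta)(\zeta-d)/(1-d\zeta)$ gives the remaining bound.
\qed
\end{proof}

We refer to fields that give null readings as \emph{blind} fields. Those used in
the proof are bounded by $B_0$ in the whole cylinder $x^2+y^2<1$. Hence the lower
bounds persist even if this larger region is known to be free of sources.

The hardware keeps the magnetometers on or outside a cylindrical wall, whose axis
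we take as the $z$-axis. Accordingly, we require $x_j^2+y_j^2\ge r^2$ and consider
test masses at $(\pm d,0,0)$, with $0\le d<r<1$. Let $E_N$ be the infimum, over all
such layouts and all algorithms, of the larger of the two guaranteed errors of the
field. Our main result is the following.

\begin{theorem}
\label{th:main}
Let $q^2=(r^2-d^2)/(1-r^2d^2)$. For even $N$, and for every $N$ if $d=0$,
\begin{equation}
B_0\,q^N\le E_N\le\frac{\sqrt{N+1}}{1-d}\,B_0\,q^N .
\label{eq:main}
\end{equation}
The corresponding error of $\partial_x\B$ lies between $B_0q^N$ and
$CN^{3/2}B_0q^N$, where $C$ depends only on $r$ and $d$. For a single test mass,
$q=r/R$ in physical units.
\end{theorem}

\begin{proof}
Let $a=d^2$ and $u_j=\zeta_j^2$. From
$1-|(u-a)/(1-au)|^2=(1-a^2)(1-|u|^2)/|1-au|^2$ we obtain
\[
|\beta(d)\beta(-d)|=\prod_j\left|\frac{u_j-a}{1-au_j}\right|
\ge\prod_j\frac{|u_j|-a}{1-a|u_j|}\ge q^{2N}.
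\]
One of $|\beta(\pm d)|$ is thus at least $q^N$, and Theorem~\ref{th:lower} gives
the lower bounds.

For the upper bounds we take pairs of sensors at $\pm x_j$ on the axis and let the
distinct $x_j$ decrease to $r$. If $d=0$ no pairing is needed. Then
$|\beta(\pm d)|\to q^N$. In addition,
\[
\left|\frac{\beta'(\pm d)}{\beta(\pm d)}\right|\le
\sum_j\frac{1-x_j^2}{|x_j\mp d|\,(1\mp x_jd)}\le\frac{2N}{r-d},
\]
and Theorem~\ref{th:upper} completes the proof. \qed
\end{proof}

The exponent remains proportional to $N$ if sensors are also allowed on the lids
of the cylinder. Indeed, let $d=0$ and require only $|\x_j|\ge r$. The average of
$\ln(|\x_j\times{\bf n}|/|\x_j|)$ over unit vectors ${\bf n}$ is
$\frac12\int_0^1\ln(1-c^2)\,dc=\ln(2/e)$. Some ${\bf n}$ therefore has
$\prod_j|\x_j\times{\bf n}|\ge(2r/e)^N$. Taking it as the $z$-axis in
Theorem~\ref{th:lower} bounds the error of the field from below by $B_0(2r/e)^N$.

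By contrast, no method that maps the field over a volume can converge this fast.
Let $L$ be the least integer with $L(L+2)>3N$. Counting dimensions, there is a
blind field of multipole order at most $L$ with $\|\B\|=B_0$. Its rms value on the
sphere of radius $r$ is at least $B_0r^{L-1}\ge B_0r^{\sqrt{3N}}$. This makes
quantitative the suggestion of Ref.~\cite{nn} that point-to-point interpolation is
easier than global reconstruction.

\subsection{Changing the layout}

Interpolation schemes are usually ranked by their multipole order. In these terms
collinear layouts are the only optimal ones.

\begin{theorem}
\label{th:rigid}
Place the test mass at the origin and the sensors at distinct points $\x_j\ne0$.
Suppose that $3\times3$ matrices $W_j$ satisfy $\sum_jW_j\B(\x_j)=\B(0)$ for all
vacuum fields of multipole order at most $L$. Then $L\le N$. Such matrices exist
for $L=N$ if and only if the sensors lie on a line through the test mass.
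\end{theorem}

\begin{proof}
Let ${\bf a}\ne0$ be a complex vector with ${\bf a}\cdot{\bf a}=0$. For any
polynomial $p$, the real and imaginary parts of ${\bf a}\,p({\bf a}\cdot\x)$ are
vacuum fields. Writing $s_j={\bf a}\cdot\x_j$, we have
\begin{equation}
\sum_jp(s_j)\,W_j{\bf a}=p(0)\,{\bf a},\qquad\deg p\le L-1 .
\label{eq:null}
\end{equation}
A real vector ${\bf v}$ satisfies ${\bf a}\cdot{\bf v}=0$ exactly when it is
parallel to ${\bf n}={\rm Re}\,{\bf a}\times{\rm Im}\,{\bf a}$, and every direction
${\bf n}$ occurs. For all but finitely many directions the $s_j$ are therefore
distinct and non-zero. If $L>N$, the choice $p=\prod_j(s-s_j)$ then contradicts
Eq.~(\ref{eq:null}).

Let $L=N$. The choice $p=\prod_{i\ne j}(s-s_i)$ shows that infinitely many
non-proportional null vectors are eigenvectors of $W_j$. One eigenspace must
contain three of them. A complex plane contains at most two null directions, so
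$W_j=\lambda_jI$. Equation~(\ref{eq:null}) becomes
$\sum_j\lambda_jp(s_j)=p(0)$, and $p=1$ gives $\sum_j\lambda_j=1$.

Now let $\ell$ be a line through the origin that contains a sensor, and take
${\bf n}$ along $\ell$. The polynomial $p=\prod_{\x_j\notin\ell}(1-s/s_j)$ has
degree at most $N-1$, and yields $\sum_{\x_j\in\ell}\lambda_j=1$. Every occupied
line carries unit weight and the total weight is one, so there is only one such
line.

Conversely, on a line the field is a polynomial of degree at most $N-1$, which
Lagrange interpolation reproduces. \qed
\end{proof}

Thus four collinear magnetometers reach $L=4$, for which a multipole fit needs
eight, and eight reach $L=8$, for which it needs 27.

We next bound what any algorithm can achieve with the published layouts. The eight
sensors of Ref.~\cite{mateos} are mounted symmetrically on the cylindrical vacuum
enclosure, at a common distance from the test mass. They are therefore covered by
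the following statement.

\begin{proposition}
\label{pr:rings}
Let $d=0$, and let any number of sensors lie on the two circles
$|\x|=r\le0.3$, $\cos\theta=\pm c$, where $\theta$ is the polar angle. For every
algorithm the guaranteed errors of $\B$ and $\partial_x\B$ are at least
$0.78\,B_0r^4$ and $0.56\,B_0r^4$, respectively.
\end{proposition}

\begin{proof}
Let $h_l=|\x|^lP_l(\cos\theta)$. By Eq.~(\ref{eq:grad}), $\|\nabla h_l\|^2=l$.
Consider $\sum_la_lr^{-l}h_l$, with all $l$ of the same parity. Because
$lP_l=cP_l'-P_{l-1}'$, its gradient vanishes on both circles if
\begin{equation}
\sum_la_lP_l'(c)=\sum_la_lP_{l-1}'(c)=0 .
\label{eq:ringcond}
\end{equation}
Put $u=c^2$. Substitution shows that one solution is
\[
a_1=1,\quad a_3=\frac{4(3-7u)}{3p},\quad a_5=\frac8{5p},\qquad p=7u^2-2u+3 .
\]
Here $p\ge20/7$ and $p\ge|3-7u|$, so $|a_3|\le4/3$ and $a_5\le14/25$. The blind
field $\nabla(h_1+a_3h_3/r^2+a_5h_5/r^4)$ has unit modulus at the origin. Its
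squared norm is $1+3a_3^2r^{-4}+5a_5^2r^{-8}\le1.62\,r^{-8}$.

Another solution of Eq.~(\ref{eq:ringcond}) is
\[
a_2=1,\quad a_4=\frac{20-84u^2}{\tilde p},\quad a_6=\frac{8(5u+3)}{3\tilde p},
\qquad\tilde p=105u^3-91u^2+35u+15 .
\]
Now $\tilde p-15(1+u)=u(105u^2-91u+20)\ge0$, so $|a_4|\le32/15$ and
$a_6\le32/45$. The blind field $\nabla(h_2+a_4h_4/r^2+a_6h_6/r^4)$ has
$|\partial_x\B|=1$ at the origin. Its squared norm is
$2+4a_4^2r^{-4}+6a_6^2r^{-8}\le3.185\,r^{-8}$.

It remains to rescale both fields to norm $B_0$ and to argue as in
Theorem~\ref{th:lower}. \qed
\end{proof}

For comparison, Table~\ref{tab:1} evaluates Theorem~\ref{th:upper} for symmetric
axial layouts in which no sensor is closer than $r$ to the test mass. For these
$\beta'(0)=0$ and $|\beta(0)|=\prod_j|x_j|$. With eight sensors and $r=0.2$, the
guaranteed errors of the field and the gradient are smaller by factors of at least
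7 and 4.8 than those of any algorithm on the two circles. For $r=0.1$ the factors
are 114 and 77.

\begin{table}[t]
\caption{Guaranteed errors for exact readings, in units of $B_0$ and $B_0/R$, and
amplification $\Lambda$ of the reading errors (Sect.~\ref{sec:4}). The last row
holds for every algorithm when $r\le0.3$.}
\label{tab:1}
\centering
\begin{tabular}{llccc}
\hline\noalign{\smallskip}
Layout & $|x_j|/r$ & $\B$ & $\partial_x\B$ & $\Lambda$\\
\noalign{\smallskip}\hline\noalign{\smallskip}
Axial, $N=4$ & $1,\ 2$ & $\le8.95\,r^4$ & $\le9.80\,r^4$ & $\le1.67$\\
Axial, $N=6$ & $1,\ \sqrt{5/2},\ 2$ & $\le26.5\,r^6$ & $\le28.3\,r^6$ & $\le4.56$\\
Axial, $N=8$ & $1,\ \sqrt7/2,\ \sqrt{13}/2,\ 2$ & $\le68.3\,r^8$ & $\le72.0\,r^8$
 & $\le13.6$\\
Two circles, any $N$ & & $\ge0.78\,r^4$ & $\ge0.56\,r^4$ & \\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

Finally, we consider LPF, using physical units. The test masses are at
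$d=\pm0.188$~m. The magnetometers lie in the same plane $z=0$, at
$\pm(0.3765,0)$~m and $\pm(-0.0758,0.3694)$~m \cite{nn}. They are thus on the
ellipse $x^2+\kappa y^2=r^2$, with $r=0.3765$~m and $\kappa\simeq0.997$. The vacuum
field
\[
\B=\left(-2xz,\;-2\kappa yz,\;r^2-x^2-\kappa y^2+(1+\kappa)z^2\right)
\]
is blind, and $\|\B\|^2=r^4+(8+4\kappa+8\kappa^2)R^4/15\le r^4+4R^4/3$. Every
algorithm therefore has a guaranteed error of at least
\begin{equation}
B_0\,\frac{r^2-d^2}{\sqrt{r^4+4R^4/3}} .
\end{equation}
This is $0.33B_0$ for the illustrative value $R=0.5$~m, and still $0.09B_0$ for
$R=1$~m. For $R=0.5$~m, Theorem~\ref{th:main} has $q\simeq0.68$. A guarantee of
$0.02B_0$ would then need at least 11 magnetometers on or beyond the wall, however
they were arranged. These figures do not contradict Ref.~\cite{nn}. They show that
the accuracy reported there rests on the prior knowledge of the sources contained
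in the training set.

\section{Changes in the magnetic sources}
\label{sec:3}

The sources on board are well described by dipoles ${\bf m}_a$, at distances
$R_a>R$ from the origin. In Ref.~\cite{nn}, departures of 15\% from the dipoles
used for training gave errors of about 15\% in the field. Our weights do not depend
on the dipoles, which enter only through $B_0$. In physical units, the field of a
dipole is at most $\mu_0|{\bf m}_a|/(2\pi|\x-\x_a|^3)$. The average of
$|\x-\x_a|^{-6}$ over the sphere is $(R_a^2+R^2)/(R_a^2-R^2)^4$. Hence we may take
\begin{equation}
B_0=\frac{\mu_0}{2\pi}\sum_a|{\bf m}_a|\frac{\sqrt{R_a^2+R^2}}{(R_a^2-R^2)^2}.
\end{equation}
This needs only the moduli and the distances, and it holds for all orientations. An
increase of 15\% in the moduli just multiplies the error bound by 1.15.

It could be objected that blind fields are atypical, and that a network would do
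much better on average. This is not so when the positions of the sources are
unknown. Expand $\B$ in the orthonormal basis
$\nabla(|\x|^lY_{lm})/\sqrt{l(2l+1)}$. Let the coefficients be independent centered
Gaussians with variances $\sigma_l^2\ge\sigma^2$ that grow at most polynomially.

\begin{proposition}
\label{pr:mean}
For this ensemble, every layout and every algorithm have an rms error of at least
$\sigma|\beta(d)|$ in $\B(\x_0)$.
\end{proposition}

\begin{proof}
Let ${\bf H}$ be the field of Eq.~(\ref{eq:planar}) with $f=\beta$. Its
coefficients satisfy $\sum H_{lm}^2\le1$, so the vector $v=(H_{lm}/\sigma_l)$ has
$|v|\le1/\sigma$. Split the standardized coefficients of $\B$ along $v$ and
orthogonally to it. This gives $\B=\xi{\bf H}/|v|+\B'$, where $\xi$ is a standard
Gaussian independent of $\B'$. Since ${\bf H}$ is blind, the readings depend only on
$\B'$. The mean square error is thus at least
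$|{\bf H}(\x_0)|^2/|v|^2\ge\sigma^2|\beta(d)|^2$. \qed
\end{proof}

As an example, take the Gaussian limit of many dipoles with random orientations and
random positions ${\bf y}$ on the unit sphere. Each contributes to the potential a
term $|\x|^lY_{lm}$ with coefficient proportional to
${\bf m}\cdot\nabla(|{\bf y}|^{-l-1}Y_{lm})/(2l+1)$. These gradients are orthogonal
on the sphere, with mean square $(l+1)(2l+1)$. Therefore
$\sigma_l^2=\sigma^2l(l+1)/2$, and the rms field at the origin is $\sqrt3\,\sigma$.
For $d=0$ and sensors outside the cylinder, no algorithm has an rms error below
$r^N/\sqrt3$ times the rms field at the test mass.

Conversely, on the sphere of radius $1-1/N$ the mean square field is
$O(N^4\sigma^2)$. Applying Theorem~\ref{th:upper} to that sphere, and letting the
sensors approach the wall, gives an rms error $O(N^{5/2}\sigma r^N)$. The optimal
rate is thus the same on average as in the worst case.

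\section{Offsets in the readings}
\label{sec:4}

Let each vector reading now have an error of modulus at most $\eta$. Since the
estimator is linear, Eq.~(\ref{eq:up0}) acquires the additional term $\Lambda\eta$,
where $\Lambda=\sum_j|w_j|$. The tightly clustered sensors used to prove
Theorem~\ref{th:main} have a large $\Lambda$, so in practice they must be spread out.

We take $d=0$ and $N=2n\ge4$, and allow the range $r\le|x_j|\le r'<1$. The sensors
are placed at $\pm\sqrt{u_k}$, where
\begin{equation}
u_k=\frac{r'^2+r^2}2-\frac{r'^2-r^2}2\cos\frac{k\pi}{n-1},\qquad k=0,\ldots,n-1 .
\label{eq:cheb}
\end{equation}
The layouts of Table~\ref{tab:1} correspond to $r'=2r$. We write $\bar r=(r+r')/2$
and $\gamma=(r'+r)/(r'-r)$.

\begin{proposition}
\label{pr:noise}
For this layout $\Lambda\le\Lambda_n=(\gamma^{n-1}+\gamma^{1-n})/2$, and
\begin{align}
|\hat\B-\B(0)|&\le\sqrt{N+1}\,\bar r^NB_0+\Lambda_n\eta ,\label{eq:noise}\\
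|\hat{\bf G}-\partial_x\B(0)|&\le\sqrt{N+2}\,\bar r^NB_0+\Lambda_n\eta/r .
\end{align}
On the other hand, let $0<\eta<B_0$, $\tau={\rm artanh}\,r$ and
$s=\sqrt{\tau^2+\pi^2/16}$. For any number of sensors on the axis with $|x_j|\ge r$,
and any algorithm, the guaranteed error of $\B(0)$ is at least
$\frac12B_0(\eta/B_0)^{1-\tau/s}$.
\end{proposition}

\begin{proof}
The affine change of variable that sends $u_k$ to $t_k=\cos[k\pi/(n-1)]$ sends $u=0$
to $t_*=(\gamma+\gamma^{-1})/2$. In terms of Chebyshev polynomials,
$\prod_k(t-t_k)=2^{2-n}(t^2-1)U_{n-2}(t)$. Evaluating at $t_*$ gives
\[
|\beta(0)|=\prod_ku_k=\bar r^N(1-\gamma^{-2})(1-\gamma^{2-2n})\le\bar r^N .
\]
By Eq.~(\ref{eq:weights}), each sensor of the $k$-th pair has weight
$\frac12L_k(0)\prod_i(1-u_iu_k)$, where $L_k(u)$ are the Lagrange polynomials of the
nodes $u_k$. The $L_k(0)$ alternate in sign, and so do the values
$T_{n-1}(t_k)=\pm1$. Hence $\sum_k|L_k(0)|=T_{n-1}(t_*)=\Lambda_n$, and
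$\Lambda\le\Lambda_n$. Moreover, $\beta'(0)=0$ implies $w_j'(0)=w_j(0)/x_j$. The two
upper bounds now follow from Theorem~\ref{th:upper}.

For the lower bound we adapt a function familiar from antenna design \cite{maas}:
\[
f(\zeta)=\eta\cos\left(\lambda\sqrt{t^2-\tau^2}\right),\qquad
t={\rm artanh}\,\zeta,\qquad\cosh(\lambda s)=B_0/\eta .
\]
It is analytic in the unit disk, where $|{\rm Im}\,t|<\pi/4$. For
$\omega^2=t^2-\tau^2$ we have
\[
({\rm Im}\,\omega)^2=\tfrac12\left(|\omega^2|-{\rm Re}\,\omega^2\right)
\le({\rm Im}\,t)^2+\tau^2\le s^2 ,
\]
so $|f|\le B_0$. At the sensors $\omega$ is real and $|f|\le\eta$. Both fields
obtained from $\pm f$ through Eq.~(\ref{eq:planar}) are then compatible with null
readings. Finally, $f(0)=\eta\cosh(\lambda\tau)\ge\frac12\eta(B_0/\eta)^{\tau/s}$.
\qed
\end{proof}

For small $\eta$, choosing $n=\lceil\ln(B_0/\eta)/\ln(\gamma/\bar r^2)\rceil$ in
Eq.~(\ref{eq:noise}) gives an error of at most
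\[
(1+\sqrt{N+1})\,B_0(\eta/B_0)^\nu,\qquad
\nu=\frac{\ln\bar r^{-2}}{\ln(\gamma/\bar r^2)} .
\]
Fractional powers of this kind are typical of analytic extrapolation \cite{demanet}.
For $r=0.2$ and $r'=0.4$ we get $\nu\simeq0.69$, while no axial scheme can have an
exponent above $1-\tau/s\simeq0.75$. Consequently, the amplification of offsets is
intrinsic to the axis, and our layout comes close to the best exponent. For $r=0.2$,
the eight axial sensors of Table~\ref{tab:1} still estimate the field better than
error-free sensors on two circles provided that $\eta\le7\times10^{-5}B_0$.

\section{Tolerances in the placement of the magnetometers}
\label{sec:5}

Known displacements along the axis are absorbed by recomputing
Eq.~(\ref{eq:weights}). All other displacements, and misalignments, can be treated as
reading errors. Suppose that each sensor has an offset of at most $\epsilon$, is
rotated by at most an angle $\alpha$, and is displaced by at most $\Delta$. Put
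$t=\max_j|x_j|+\Delta<1$.

For $|\x|\le t$, Lemma~\ref{lem:1} and the Cauchy--Schwarz inequality give
$|\B(\x)|\le B_0/(1-t^2)$. The derivative $\partial_{\bf v}\B_k$ along a unit vector
is a homogeneous vacuum field of degree $k-1$. Applying Eq.~(\ref{eq:grad}) to each
component of $\B_k$, we find $\|\partial_{\bf v}\B_k\|^2\le k(2k+1)\|\B_k\|^2$. A
second use of Lemma~\ref{lem:1} yields
\[
|\partial_{\bf v}\B(\x)|^2\le B_0^2\sum_{k\ge1}k^2(2k+1)t^{2k-2}
=B_0^2\,\frac{3+8t^2+t^4}{(1-t^2)^4}.
\]
The upper bounds of Sect.~\ref{sec:4} therefore hold, with all three imperfections
present at once, for
\begin{equation}
\eta=\epsilon+B_0\left[\frac{\alpha}{1-t^2}
+\Delta\,\frac{\sqrt{3+8t^2+t^4}}{(1-t^2)^2}\right].
\label{eq:eta}
\end{equation}

This is the most demanding requirement of the scheme. For $r=0.2$ and $r'=0.4$ the
coefficient of $\Delta$ is close to 3. The condition $\eta\le7\times10^{-5}B_0$ then
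calls for $\Delta\lesssim2\times10^{-5}R$, or $10\,\mu$m if $R=0.5$~m. With the
millimeter-scale uncertainties considered in Refs.~\cite{nn,mateos}, our bounds
remain valid, but they no longer establish an advantage over the layout on two
circles.

\section{Time-dependent environments}
\label{sec:6}

The network of Ref.~\cite{nn} needed a special training procedure to follow a
drifting field, and its errors increased. The estimator of Eq.~(\ref{eq:est}) has no
memory, so our bounds hold at each instant for any quasi-static evolution of the
sources.

They also hold at each frequency. Let the fluctuations be stationary, and let $S_R$ be
their power spectral density, summed over components and averaged over the sphere.
Let each sensor add noise of total density $S_n$, uncorrelated with the field and with
the other sensors. A vacuum field passed through a band-pass filter is again a vacuum
field. We apply Theorem~\ref{th:upper} to the filtered field, take the expectation of
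the square and let the band shrink. The error of $\hat\B$ then has spectral density
\begin{equation}
S_{\rm err}\le\frac{N+1}{(1-|d|)^2}\,\beta(d)^2S_R+S_n\sum_jw_j^2 ,
\end{equation}
and the gradient obeys the analogous bound with Eq.~(\ref{eq:up1}) and $w_j'$. In
particular, constant offsets do not contribute to the error of these estimates in the
measurement band.

\section{Summary and conclusions}
\label{sec:7}

The magnetic force along the sensitive axis of a gravitational wave detector depends
only on the field along that axis. We have used this fact to construct an estimator of
the field and its gradient which has closed-form weights, needs no training, and has a
guaranteed error for every arrangement of the external sources. With suitable
positions this error decreases as $(r/R)^N$, up to a power of $N$. We have proved that
no layout outside the cylindrical wall, and no algorithm, has a better exponential
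rate. The same is true on average for a Gaussian layer of random dipoles.

We have also shown that $N$ magnetometers reach multipole order $N$ if and only if they
are collinear with the test mass. The layouts of LPF and of the eLISA proposal have
blind fields of low order, which limit every algorithm irrespective of the size of the
network or of the training set. The four robustness questions studied numerically in
Ref.~\cite{nn} are answered for our estimator by explicit inequalities.

These results have limitations. Firstly, we compare guaranteed errors. A network
trained on an accurately known list of sources may do better for that list, and we
have made no comparison on a spacecraft model. Secondly, the gain over the eLISA layout
requires access to the sensitive axis and very accurate sensors, as
Sects.~\ref{sec:4} and \ref{sec:5} quantify. Thirdly, we estimate values at the center
of the test mass and exclude sources inside the sphere. Such sources, like the
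thermistors thought to dominate the static gradient in LPF \cite{armano}, must be
characterized separately. Finally, the best non-collinear layout for a given level of
reading errors remains to be found.

\end{document}
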